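\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bal}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

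\title{Renormalized Martingale Solutions of the\\ Stochastically Forced Boltzmann Equation:\\ A Short Proof along Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Punshon-Smith and Smith proved that the Boltzmann equation with stochastic kinetic transport has a global renormalized martingale solution for all data with finite mass, second moments and entropy. We give a short, self-contained proof of their theorem, including its balance laws, under slightly weaker assumptions on the noise. The compactness argument is carried out for one realization of the noise at a time. Outside a small set of characteristics, the collision terms are weakly compact in $L^1$ without being renormalized, so the limit can be taken directly in the mild equation. The renormalized equation then follows from the chain rule and It\^o's formula.
\end{abstract}

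\tableofcontents

\section{Introduction}

The Boltzmann equation with stochastic kinetic transport,
\begin{equation}\label{SB}\tag{SB}
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+\sum_{k\in\N}\Div_v(f\sigma_k\circ\dot\beta_k)=\B(f,f),\\
&f|_{t=0}=f_0,
\end{aligned}
\end{equation}
governs the density $f(t,x,v)$, on $[0,T]\times\R^{2d}$, of a dilute gas whose particles all feel the same random force. The $\beta_k$ are independent Brownian motions, the fields $\sigma_k(x,v)\in\R^d$ are divergence free in $v$, and $\B$ is the collision operator. Between collisions a particle follows the Stratonovich equation
\begin{equation}\label{strat}
\mathrm{d}X_t=V_t\dd t,\qquad \mathrm{d}V_t=\sum_k\sigma_k(X_t,V_t)\circ\mathrm{d}\beta_k(t).
\end{equation}

Without noise, global existence for large data is the theorem of DiPerna and Lions \cite{DL89}, who added the entropy inequality in \cite{DL91}. Lions \cite{Lions} later reorganized the passage to the limit. Punshon-Smith and Smith \cite{PS} extended this theory to \eqref{SB}, with bounded integrable kernels and noise coefficients of Sobolev regularity. We know of no other proof of their theorem. Two of its ingredients have been developed further: renormalization for stochastic continuity equations in \cite{P17}, and stochastic velocity averaging in \cite{EKM}. Recently Lin, Popat and Wu \cite{LPW} used characteristics to treat a kinetic Kolmogorov equation with a H\"older driving signal path by path.

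The purpose of this article is to give a simpler proof of the theorem of \cite{PS}. We use none of the lemmas of that paper, and we quote no existence theorem, averaging lemma or renormalization theorem for kinetic equations.

\subsection{Notation and statement of the main result}

Fix $T>0$. We write $z=(x,v)$, $w(z)=1+|z|^2$ and $B_R=\{|z|\le R\}$. Subscripts indicate the variables of a Lebesgue space, as in $L^1_z$, $L^1_{t,z}$ and $L^1_{t,x}$, with $t\in[0,T]$. We set $\la f,\varphi\ra=\int f\varphi\dd z$ and $\la f\ra=\int f\dd v$.

For $v,v_*\in\R^d$ and $\theta\in\Sph$ let
\[
v'=v-((v-v_*)\cdot\theta)\theta,\qquad v_*'=v_*+((v-v_*)\cdot\theta)\theta,
\]
and let $f_*,f',f'_*$ be the values of $f$ at $v_*,v',v_*'$, with $(t,x)$ fixed. Then $\B=\B^+-\B^-$, where, with $b=b(v-v_*,\theta)$,
\[
\B^+(f,f)=\iint f'f_*'\,b\dd\theta\dd v_*,\qquad \B^-(f,f)=\iint ff_*\,b\dd\theta\dd v_*.
\]
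The entropy dissipation is
\[
\D(f)=\frac14\iiint j(f'f'_*,ff_*)\,b\dd\theta\dd v_*\dd v,\qquad j(r,s)=(r-s)\log\frac rs .
\]
Here $j(0,0)=0$, and $j=\infty$ if exactly one argument vanishes. Thus $j$ is non-negative, convex, lower semicontinuous and homogeneous of degree one on $[0,\infty)^2$.

\begin{hyp}\label{h1}
The kernel $b(u,\theta)\ge0$ is a function of $|u|$ and $|u\cdot\theta|$, and it belongs to $(L^1\cap L^\infty)(\R^d\times\Sph)$.
\end{hyp}

\begin{hyp}\label{h2}
We have $\Div_v\sigma_k=0$ for all $k$, and $\sum_k(\|\sigma_k\|_\infty^2+\|\nabla_v\sigma_k\|_\infty^2)<\infty$.
\end{hyp}

The functions $|\sigma|^2=\sum_k|\sigma_k|^2$ and $c=\frac12\sum_k\sigma_k\cdot\nabla_v\sigma_k$ are then bounded, and we fix Borel versions of the coefficients for which the bounds hold everywhere. The generator of \eqref{strat} is
\[
\A\varphi=v\cdot\nabla_x\varphi+\frac12\sum_k\Div_v(\sigma_k\otimes\sigma_k\nabla_v\varphi)
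=v\cdot\nabla_x\varphi+c\cdot\nabla_v\varphi+\frac12\sum_k\sigma_k\otimes\sigma_k:\nabla_v^2\varphi .
\]

\begin{hyp}\label{h3}
For every $R$ we have $\sum_k\|\sigma_k\|^2_{W^{1,2}(B_R)}<\infty$. Moreover, $c\in W^{1,q}_{\mathrm{loc}}(\R^{2d})$ for some $q>1$.
\end{hyp}

This follows from conditions (H3) and (H4) of \cite{PS}, which ask, locally, for $\sigma\in\ell^2(W^{1,2+\epsilon})$ and $\sigma\cdot\nabla_v\sigma\in\ell^1(W^{1,1+\epsilon})$.

\begin{definition}\label{def}
A \emph{renormalized martingale solution} of \eqref{SB} consists of a filtered probability space, independent Brownian motions $\beta_k$ for its filtration, and an adapted process $f$ with continuous paths in the non-negative cone of $L^1_z$, with the following two properties.
\begin{enumerate}
\item Let $\Gamma\in C^1([0,\infty))$ with $(1+s)\Gamma'(s)$ bounded, let $\varphi\in C_c^\infty(\R^{2d})$, and let $t\in[0,T]$. Then, almost surely,
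\begin{equation}\label{weak}
\begin{split}
\la\Gamma(f(t)),\varphi\ra=\la\Gamma(f_0),\varphi\ra&+\int_0^t\la\Gamma(f),\A\varphi\ra+\la\Gamma'(f)\B(f,f),\varphi\ra\dd s\\
&+\sum_k\int_0^t\la\Gamma(f),\sigma_k\cdot\nabla_v\varphi\ra\dd\beta_k .
\end{split}
\end{equation}
\item The random variables $\sup_t\la f(t),w+|\log f(t)|\ra$ and $\|\D(f)\|_{L^1_{t,x}}$ have finite moments of all orders.
\end{enumerate}
\end{definition}

\begin{thm}\label{main}
Assume Hypotheses \ref{h1}--\ref{h3}, and let $f_0\ge0$ satisfy $(w+|\log f_0|)f_0\in L^1_z$. Then \eqref{SB} has a renormalized martingale solution with the following properties. Almost surely,
\begin{gather}
\partial_t\la f\ra+\Div_x\la vf\ra=0\quad\text{in distributions},\label{mass}\\
\int f(t)\log f(t)\dd z+\int_0^t\!\!\int\D(f)\dd x\dd s\le\int f_0\log f_0\dd z\quad\text{for all }t\in[0,T].\label{entropy}
\end{gather}
For every $t\in[0,T]$,
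\begin{align}
\E\la f(t),v\ra&=\la f_0,v\ra+\E\int_0^t\la f,c\ra\dd s,\label{momentum}\\
\E\la f(t),\tfrac12|v|^2\ra&\le\la f_0,\tfrac12|v|^2\ra+\E\int_0^t\la f,\,v\cdot c+\tfrac12|\sigma|^2\ra\dd s.\label{energy}
\end{align}
\end{thm}

\begin{remark}
The introduction of the arXiv version of \cite{PS} misprints two factors of $\frac12$. It counts this factor twice in the It\^o correction of the weak form, and omits it from the source term of the energy inequality. Formulas \eqref{weak} and \eqref{energy} are the ones proved in the body of that paper.
\end{remark}

\subsection{Outline of the earlier proofs}

The natural bounds do not make $\B(f,f)$ locally integrable. DiPerna and Lions deal with this by showing separately that the limit of their approximations is a supersolution and a subsolution of an exponential form of the equation. The argument of \cite{Lions}, which \cite{PS} follows, takes the weak limit of a bounded renormalization of the approximations, renormalizes that limit a second time, and then removes the first renormalization.

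With noise, each of these operations acts on a stochastic PDE. For this reason \cite{PS} develops a renormalization theorem based on double commutators, a stability theorem for martingale solutions, and a stochastic averaging lemma. It then proves tightness of a countable family of nonlinear quantities in non-metrizable spaces and applies the Jakubowski--Skorokhod theorem.

\subsection{Overview of the article}

We replace these tools by one stochastic construction, that of an invertible measure-preserving flow for \eqref{strat} (Section \ref{s:flow}). Its existence is proved with the logarithmic estimate of Crippa and De Lellis \cite{CD}, as adapted to SDEs by Zhang \cite{Z10,Z13}; see also \cite{FLT}. The same estimate gives invertibility at all times, by a variant of Kunita's method of negative moments \cite{Kunita}. After that the flow is fixed, and only the collision term and the data are approximated.

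Section \ref{s:avg} proves a deterministic averaging lemma. It uses only that the flow is invertible and measure preserving, that $\dot X=V$, and that $V$ is H\"older continuous. The Fourier estimate in it is that of Golse, Lions, Perthame and Sentis \cite{GLPS}. The comparison with free motion over a short time resembles the arguments of \cite{BD} and \cite{FP}.

In Section \ref{s:approx} we switch off every collision in which one of the four densities is very large or very small. The approximate equation is a Lipschitz ODE in $L^1$. Along characteristics its solution is comparable to its initial value, and this justifies all the a priori identities.

Section \ref{s:limit} contains the main simplification. If $F_n$ is the approximate density along characteristics and $\nu_n$ is the collision frequency along them, then
\[
F_n(t,z)\le F_n(T,z)\exp\int_0^T\nu_n(s,z)\dd s .
\]
By averaging, the exponent is bounded along a subsequence, outside a small set of $z$ that does not depend on $n$. On the remaining characteristics the loss term is therefore uniformly integrable. So is the gain term, by Arkeryd's inequality \cite{Ark}, and one weak limit gives the mild equation. The mild and exponential forms, the convergence of the products $f_nf_{n*}$, and the convexity argument for the dissipation come from \cite{DL89,DL91}. Arkeryd and Nouri discard small sets of characteristics in their work on stationary problems; see for instance \cite{AN}.

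Section \ref{s:proof} selects a pathwise limit at random, in such a way that it does not anticipate the noise. This uses stable convergence \cite{JM} and the support theorem for Young measures (see \cite{Balder}). The special case we need is proved in the appendix.

\section{Preliminaries}

\subsection{Basic properties of the collision operator}

Let $\mathrm{d}\mu=b(v-v_*,\theta)\dd\theta\dd v_*\dd v\dd x$. For fixed $\theta$, the maps $(v,v_*)\mapsto(v_*,v)$ and $(v,v_*)\mapsto(v',v'_*)$ are commuting orthogonal involutions which preserve $b$. So they preserve $\mu$, and for $g=g(z)\ge0$,
\begin{equation}\label{marg}
\int g\dd\mu=\int g_*\dd\mu=\int g'\dd\mu=\int g'_*\dd\mu=\|b\|_1\int g\dd z .
\end{equation}
The loss term is $\B^-(f,f)=f\,(\bar b*_vf)$, where $\bar b=\int b\dd\theta\in L^1\cap L^\infty$. We use two elementary inequalities, valid for $r,s\ge0$ and $K>1$:
\begin{gather}
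r\le Ks+\frac{j(r,s)}{\log K},\label{ark}\\
s|\log s|\le s\log s+2|z|^2s+2e^{-|z|^2/2}.\label{neg}
\end{gather}
For the first, distinguish whether $r\le Ks$. For the second, distinguish whether $s\ge e^{-|z|^2}$, and use $-s\log s\le\sqrt s$.

\subsection{Weak convergence in $L^1$}

We collect some textbook facts. The first three hold on any $\sigma$-finite measure space.
\begin{enumerate}
\item[(W1)] (Dunford--Pettis.) A sequence $(u_n)$ is relatively weakly compact in $L^1$ if and only if it is \emph{uniformly integrable}: for each $\epsilon>0$ there is $0\le h\in L^1$ with $\sup_n\|(|u_n|-h)^+\|_1\le\epsilon$. For non-negative functions in $L^1_{t,z}$, a bound on $\|(w+|\log u_n|)u_n\|_1$ is sufficient.
\item[(W2)] (Egorov, Vitali.) Let $u_n\wto u$ in $L^1$. If $h_n$ is uniformly bounded and $h_n\to h$ locally in measure, then $u_nh_n\wto uh$. If $u_n\to u$ locally in measure, then $u_n\to u$ in norm.
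\item[(W3)] (Fatou, Mazur.) If $H(y,s)\ge0$ is measurable, and convex and lower semicontinuous in $s\in[0,\infty)^k$, then $u\mapsto\int H(y,u(y))$ is weakly lower semicontinuous on the non-negative cone of $(L^1)^k$.
\item[(W4)] Let $0\le g_n\wto g$ in $L^1_z$, with $\la g_n,w\ra$ bounded. Then $\la g_n,\phi\ra\to\la g,\phi\ra$ if $|\phi|\le C(1+|z|)$, and $\la g,\phi\ra\le\liminf\la g_n,\phi\ra$ if $\phi\ge0$. Also $\int g\log g\le\liminf\int g_n\log g_n$.
\end{enumerate}
The last assertion follows from (W3) with $H(z,s)=s\log s+(|z|-1)s+e^{-|z|}$.

\subsection{Smooth flows and maximal functions}

Apart from basic stochastic calculus, we quote two results.

The first concerns a Stratonovich equation with finitely many smooth, divergence-free vector fields, whose derivatives of every positive order are bounded and whose diffusion fields are bounded. It generates an adapted flow of diffeomorphisms, jointly continuous in time and space, which almost surely preserves Lebesgue measure at all times \cite[Chapter 4]{Kunita}.

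The second concerns the local maximal function $\mathsf Mu(z)$, the supremum of the averages of $|u|$ over balls of radius at most $1$ centered at $z$. For $p>1$ we have $\|\mathsf Mu\|_{L^p(B_R)}\le C_p\|u\|_{L^p(B_{R+1})}$. For $u\in W^{1,1}_{\mathrm{loc}}$ and $z,z'$ outside a null set,
\[
|u(z)-u(z')|\le C|z-z'|\big(\mathsf M\nabla u(z)+\mathsf M\nabla u(z')\big)\qquad\text{if }|z-z'|\le1 .
\]
See, for example, \cite[Section 3]{Z13}.

\section{The Stochastic Kinetic Flow}\label{s:flow}

Let $\Omega=C([0,T])^{\N}$, with product Wiener measure $\P$, coordinate processes $\beta_k$, and the augmented filtration. A random field depending on $(t,\omega,z)$ is called \emph{progressive} if it is measurable for the product of the progressive $\sigma$-field with the Borel $\sigma$-field in $z$. The It\^o form of \eqref{strat} is
\begin{equation}\label{sde}
\mathrm{d}X_t=V_t\dd t,\qquad\mathrm{d}V_t=c(X_t,V_t)\dd t+\sum_k\sigma_k(X_t,V_t)\dd\beta_k .
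\end{equation}
The main result of this section is the following.

\begin{prop}\label{flow}
There is a progressive field $\Phi_t(z)=(X_t(z),V_t(z))$ which, for almost every $z$, solves \eqref{sde} starting from $z$ and satisfies
\begin{equation}\label{flowmom}
\E\sup_tw(\Phi_t(z))^p\le C_p\,w(z)^p\qquad(1\le p<\infty).
\end{equation}
Almost every $\omega$ is \emph{good}, in the following sense.
\begin{enumerate}
\item For almost every $z$ we have $\Phi_0(z)=z$, $V(z)\in C^{1/3}([0,T])$ and $\dot X(z)=V(z)$.
\item For every $t$, the map $\Phi_t$ pushes Lebesgue measure forward to itself, and the isometry $U_tg=g\circ\Phi_t$ maps $L^1_z$ onto $L^1_z$.
\end{enumerate}
\end{prop}

\subsection{A two-point estimate}

Set $\lambda=C\big(1+\mathsf M\nabla c+\sum_k(\mathsf M\nabla\sigma_k)^2\big)$, with $C\ge1$ large, and set $\lambda=\infty$ on the exceptional null sets. By Hypothesis \ref{h3}, $\lambda\in L^1_{\mathrm{loc}}$. Since $c$ and $|\sigma|$ are bounded, for all $z\ne z'$ we have
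\begin{equation}\label{lip}
\frac{|c(z)-c(z')|}{|z-z'|}+\frac{|\sigma(z)-\sigma(z')|^2}{|z-z'|^2}\le\lambda(z)+\lambda(z').
\end{equation}

Let $\sigma^n_k$ be the mollification of $\sigma_k$ at scale $1/n$ for $k\le n$, and zero for $k>n$. Put $c^n=\frac12\sum_k\sigma_k^n\cdot\nabla_v\sigma^n_k$ and $e_n=|\sigma^n-\sigma|+|c^n-c|$. By Hypothesis \ref{h2}, the $e_n$ are uniformly bounded and tend to zero almost everywhere. The index $n=\infty$ refers to the original coefficients, so that $e_\infty=0$. By the Burkholder--Davis--Gundy (BDG) inequality, any solution $Z$ of \eqref{sde} with coefficients $(c^n,\sigma^n)$, started at $(x,v)$, satisfies
\begin{equation}\label{free}
\E\sup_t|Z_t-(x+tv,v)|^p\le C_p,
\end{equation}
uniformly in $n\le\infty$ and $(x,v)$.

\begin{lem}\label{two}
Let $Z,Z'$ solve \eqref{sde} with the coefficients of indices $n,l\le\infty$. Let $\delta>0$ and $\lambda_n=\lambda+e_n^2/\delta^2$. Then
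\[
\log\frac{\delta^2+|Z_t-Z_t'|^2}{\delta^2+|Z_0-Z_0'|^2}=A_t+N_t,\qquad
|A_t|+[N]_t\le C\int_0^t\lambda_n(Z_s)+\lambda_l(Z_s')\dd s,
\]
where $N$ is a continuous martingale starting at zero, $[N]$ is its quadratic variation, and $C$ depends only on $d$.
\end{lem}

\begin{proof}
Let $r^2=\delta^2+|Z-Z'|^2$. At $y=Z-Z'$, the gradient and Hessian of $\log(\delta^2+|y|^2)$ are bounded by $C/r$ and $C/r^2$. By It\^o's formula, the drift and the rate of quadratic variation are both at most
\[
C\Big(1+\frac{|c^n(Z)-c^l(Z')|}{r}+\frac{|\sigma^n(Z)-\sigma^l(Z')|^2}{r^2}\Big).
\]
Now use \eqref{lip}, $r\ge\delta$, and $e_n/\delta\le1+e_n^2/\delta^2$.
\end{proof}

\subsection{Proof of Proposition \ref{flow}}

\emph{Step 1: convergence.} Let $\Phi^n$ be the smooth, measure-preserving flow with coefficients $(c^n,\sigma^n)$. Fix $1\le r<R$ and $\delta>0$, and take $n,l$ so large that $\int_{B_R}(e_n^2+e_l^2)\le\delta^2$. Let $\tau(z)\le T$ be the first time at which $\Phi^n(z)$ or $\Phi^l(z)$ reaches $\partial B_R$, or $T$ if neither does. Lemma \ref{two}, BDG and measure preservation give
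\[
\int_{B_r}\E\sup_{t\le\tau}\log\Big(1+\frac{|\Phi^n_t-\Phi^l_t|^2}{\delta^2}\Big)\dd z\le C|B_r|+CT\int_{B_R}(\lambda_n+\lambda_l)\dd z\le C_R,
\]
with $C_R$ independent of $\delta$. By Chebyshev's inequality and \eqref{free}, for every $\epsilon>0$,
\[
\limsup_{n,l\to\infty}\int_{B_r}\P\big(\sup_t|\Phi_t^n-\Phi_t^l|>\epsilon\big)\dd z\le\frac{C_R}{\log(1+\epsilon^2/\delta^2)}+\frac{C_r}R .
\]
Let $\delta\to0$ and then $R\to\infty$. Thus $(\Phi^n)$ is Cauchy locally in measure, and a subsequence converges uniformly in $t$ for almost every $(\omega,z)$. Define $\Phi_t(z)$ to be its limit where that exists, and zero elsewhere. This field is progressive. By Fatou's lemma it satisfies \eqref{free}, and hence \eqref{flowmom}.

\smallskip
\emph{Step 2: measure preservation.} Let $\phi\in C_c(\R^{2d})$. Since $|(x+tv,v)|\ge|z|/(1+T)$, estimate \eqref{free} gives $\E\sup_t|\phi(\Phi^n_t(z))|\le C_\phi(1+|z|)^{-2d-1}$, and likewise for $\Phi$. By dominated convergence,
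\[
\int\E\sup_t|\phi(\Phi^n_t)-\phi(\Phi_t)|\dd z\to0 .
\]
So almost surely $\int\phi(\Phi_t)\dd z=\int\phi\dd z$ for all $t$. Countably many $\phi$ suffice to identify Lebesgue measure.

\smallskip
\emph{Step 3: the equation.} By \eqref{lip},
\[
|c^n(\Phi^n)-c(\Phi)|+|\sigma^n(\Phi^n)-\sigma(\Phi)|\le e_n(\Phi^n)+2|\Phi^n-\Phi|\big(\lambda(\Phi^n)+\lambda(\Phi)\big).
\]
Consider the part of $[0,T]\times\Omega\times B_r$ on which $\Phi^n,\Phi\in B_R$. Its complement has measure at most $C_r/R$. On this part, by measure preservation, $e_n(\Phi^n)\to0$ in $L^1$ and $\lambda(\Phi^n)+\lambda(\Phi)$ is bounded in $L^1$. Hence the left side tends to zero in measure. It is bounded, so it tends to zero in $L^2$. It\^o's isometry now shows that $\Phi(z)$ solves \eqref{sde} for almost every $z$. Property 1 follows from the boundedness of the coefficients, Kolmogorov's criterion and Fubini's theorem.

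\smallskip
\emph{Step 4: invertibility.} Let $E_R=\{z\in B_R:\int_0^T\lambda(\Phi_t(z))\dd t\le R\}$ for $R\in\N$. Almost surely these sets increase to a set of full measure. Indeed, almost every trajectory is bounded, and $(\lambda\1_{B_r})(\Phi_t(z))$ is integrable in $(t,z)$ for every $r$.

Apply Lemma \ref{two} to $\Phi(z)$ and $\Phi(z')$, stopped when the integral in the lemma exceeds $2R$. Then $|A|$ and $[N]$ are at most $CR$. Doob's inequality for the exponential martingale gives $\E\sup_te^{-d(A_t+N_t)}\le C_R$. No stopping occurs if $z,z'\in E_R$. Letting $\delta\to0$ and integrating over $B_R\times B_R$, we obtain
\begin{equation}\label{negmom}
\E\iint_{E_R\times E_R}\sup_t\frac{|z-z'|^{2d}}{|\Phi_t(z)-\Phi_t(z')|^{2d}}\dd z\dd z'<\infty .
\end{equation}

Fix an $\omega$ for which the preceding almost sure statements hold and all these double integrals are finite. Fix any $t$. For a Borel set $S$, let $p_S$ be the density of the image of $\1_S\dd z$ under $\Phi_t$. Then $p_S+p_{S^c}=1$. If $S,S'$ are disjoint compact subsets of $E_R$, then
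\[
\int_{\R^{2d}}\frac1{|h|^{2d}}\int p_S(y)p_{S'}(y+h)\dd y\dd h=\iint_{S\times S'}\frac{\mathrm{d}z\dd z'}{|\Phi_t(z)-\Phi_t(z')|^{2d}}<\infty .
\]
The inner integral on the left is continuous in $h$, and $|h|^{-2d}$ is not integrable at the origin. Therefore $p_Sp_{S'}=0$ almost everywhere. By inner regularity, $p_Sp_{S^c}=0$ for every Borel set $S$. So $p_S=\1_O$ for some Borel set $O$, and
\[
|S\setminus\Phi_t^{-1}O|+|\Phi_t^{-1}O\setminus S|=\int_{O^c}p_S+\int_Op_{S^c}=0 .
\]
The range of $U_t$ is closed and contains $\1_S$ whenever $|S|<\infty$. Hence it is all of $L^1_z$. \qed

\subsection{Calculus along the flow}

Write $g^\sharp(t,z)=g(t,\Phi_t(z))$, and let $\omega$ be good. If $g\in C_c$ and $t\to s$, then $U_tg\to U_sg$ almost everywhere and with constant norm, hence in $L^1_z$. So $U_t$ is strongly continuous. The same holds for its inverse, because
$\|U_t^{-1}g-U_s^{-1}g\|_1=\|(U_s-U_t)U_s^{-1}g\|_1$.
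Consequently $g\mapsto g^\sharp$ is a bijective isometry of $L^1_{t,z}$ and of $C([0,T];L^1_z)$. It commutes with pointwise operations, and it preserves almost everywhere inequalities in both directions.

The operators $U_t^{\pm1}$ preserve adaptedness, since $\la U_tg,\phi\ra=\int g(\Phi_t)\phi\dd z$ and $\la U_t^{-1}g,\phi\ra=\int g\,\phi(\Phi_t)\dd z$. We identify a continuous adapted $L^1_z$-valued process with a progressive field, for instance the upper limit of its mollifications. The next lemma remains valid on any extension of the filtered space on which the $\beta_k$ are still Brownian motions.

\begin{lem}\label{ito}
Let $u$ be a continuous adapted $L^1_z$-valued process and $h$ a progressive field. Suppose that, almost surely, $u^\sharp(t)=u(0)+\int_0^th^\sharp\dd s$ for all $t$. Let $\varphi\in C^2(\R^{2d})$ and $\kappa\in\{0,1\}$ satisfy $|\varphi|+|\nabla_v\varphi|+|\A\varphi|\le Cw^\kappa$ and
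\[
\E\int\sup_tw(\Phi_t)^\kappa\Big(|u(0)|+\int_0^T|h^\sharp|\dd t\Big)\dd z<\infty .
\]
Then, almost surely, for all $t$,
\[
\la u(t),\varphi\ra=\la u(0),\varphi\ra+\int_0^t\la u,\A\varphi\ra+\la h,\varphi\ra\dd s+\sum_k\int_0^t\la u,\sigma_k\cdot\nabla_v\varphi\ra\dd\beta_k .
\]
\end{lem}

\begin{proof}
For almost every $z$, the process $G_t=u(0,z)+\int_0^th^\sharp(s,z)\dd s$ is adapted and absolutely continuous. It\^o's formula gives
\[
\mathrm{d}(G\varphi^\sharp)=\big(G(\A\varphi)^\sharp+h^\sharp\varphi^\sharp\big)\dd t+\sum_kG\,(\sigma_k\cdot\nabla_v\varphi)^\sharp\dd\beta_k .
\]
Integrate in $z$ and use measure preservation. To justify the exchange of integrals, note that by BDG the stochastic integral is a bounded linear map from the progressive elements of $L^1(\Omega;L^2(0,T;\ell^2))$ to $L^1(\Omega;C([0,T]))$. By assumption, the integrand is Bochner integrable in $z$ with values in the first space.
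\end{proof}

\section{Velocity Averaging along the Flow}\label{s:avg}

In this section $\omega$ is fixed and good. The result is deterministic.

\begin{lem}\label{avg}
Let $0\le f_n\wto f$ in $L^1_{t,z}$. Suppose that $F_n=f_n^\sharp$ is absolutely continuous in $t$ for almost every $z$, and that
\[
\sup_n\|\partial_t(F_n\wedge K)\|_{L^1_{t,z}}<\infty\qquad\text{for every }K>0 .
\]
Then $\la f_n\psi\ra\to\la f\psi\ra$ in $L^1_{t,x}$ for every $\psi\in L^\infty_{t,z}$.
\end{lem}

\subsection{The collisionless case}

Let $S_R\subset B_R$ be the set of $z$ for which property 1 of Proposition \ref{flow} holds and $\sup_t|\Phi_t(z)|+[V(z)]_{C^{1/3}}\le R$. These sets increase to a set of full measure.

\begin{lem}\label{avg0}
For each $R$, the functions $\rho(t,x)=\la U_t^{-1}a\ra(x)$, with $|a|\le\1_{S_R}$, form a relatively compact subset of $L^1_{t,x}$.
\end{lem}

\begin{proof}
Constants may depend on $R$ and $T$, but not on $a$. Put $g(t)=U_t^{-1}a$ for $t\in[0,T]$, and $g(t)=0$ otherwise. Then $|g|\le\1_{[0,T]\times B_R}$. For small $h>0$, compare $\rho=\la g\ra$ with
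\[
\rho_h(t,x)=\frac1h\int_0^h\!\!\int g(t-s,x-sv,v)\dd v\dd s .
\]
For $\zeta\in C^1_b(\R^{1+d})$, measure preservation gives
\[
\iint(\rho_h-\rho)\zeta=\frac1h\int_0^h\!\!\int a(z)\int_0^T\big[\zeta(t+s,X_t+sV_t)-\zeta(t,X_t)\big]\dd t\dd z\dd s .
\]
Shift time by $s$ in the last term, and use $|X_{t+s}-X_t-sV_t|\le Rs^{4/3}$ on $S_R$. This yields
\begin{equation}\label{close}
\Big|\iint(\rho_h-\rho)\zeta\Big|\le C\big(h\|\zeta\|_\infty+h^{4/3}\|\nabla\zeta\|_\infty\big).
\end{equation}

Next take the Fourier transform in $(t,x)$. With $m(y)=\int_0^1e^{-isy}\dd s$,
\[
\widehat\rho_h(\tau,\xi)=\int_{|v|\le R}m\big(h(\tau+v\cdot\xi)\big)\,\widehat g(\tau,\xi,v)\dd v .
\]
Since $|m(y)|\le\min(1,2/|y|)$, we have $\int_{|v|\le R}|m(h(\tau+v\cdot\xi))|^2\dd v\le C/(h|(\tau,\xi)|)$. Indeed, if $|\tau|\le2R|\xi|$, integrate first in the direction of $\xi$. Otherwise use $|m|^2\le|m|\le4/(h|\tau|)$. By Cauchy--Schwarz and Plancherel,
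\begin{equation}\label{half}
\iint|(\tau,\xi)|\,|\widehat\rho_h|^2\dd\tau\dd\xi\le C/h .
\end{equation}

Let $\eta_\delta$ be a compactly supported mollifier on $\R^{1+d}$, and let $\gamma_\delta=\eta_{\delta/2}-\eta_\delta$. Then $\|\nabla\gamma_\delta\|_1\le C/\delta$ and $|\widehat\gamma_\delta|^2\le C\delta|(\tau,\xi)|$. All the functions involved are supported in a fixed bounded set. So \eqref{close}, by duality, and \eqref{half} give
\[
\|\gamma_\delta*\rho\|_1\le\|\gamma_\delta*(\rho-\rho_h)\|_1+C\|\gamma_\delta*\rho_h\|_2\le C\Big(h+\frac{h^{4/3}}\delta+\sqrt{\frac\delta h}\Big).
\]
With $h=\delta^{4/5}$, this is at most $C\delta^{1/15}$. Summing over the scales $\delta,\delta/2,\delta/4,\dots$ gives $\|\rho-\eta_\delta*\rho\|_1\le C\delta^{1/15}$. For fixed $\delta$, the functions $\eta_\delta*\rho$ form a relatively compact set, by Arzel\`a--Ascoli.
\end{proof}

\subsection{Proof of Lemma \ref{avg}}

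We may assume $|\psi|\le1$. The map $\Pi G(t)=\la U_t^{-1}G(t)\ra$ is a contraction from $L^1_{t,z}$ to $L^1_{t,x}$, and $\la f_n\psi\ra=\Pi(F_n\psi^\sharp)$. Divide $[0,T]$ into $J$ equal intervals, and let $P_J$ denote averaging in time over each of them. Set $\psi_R=\psi^\sharp\1_{S_R}$ and $G_n=P_J(F_n\wedge K)\,P_J\psi_R$. On each interval, $G_n$ is independent of $t$ and bounded by $K\1_{S_R}$. So $(\Pi G_n)$ is relatively compact, by Lemma \ref{avg0}. Moreover,
\[
\|F_n\psi^\sharp-G_n\|_1\le\|(F_n-K\1_{S_R})^+\|_1+\frac TJ\|\partial_t(F_n\wedge K)\|_1+K\|\psi_R-P_J\psi_R\|_1 .
\]
The sequence $(F_n)$ converges weakly. By (W1), the first term is therefore small, uniformly in $n$, when $K$ and $R$ are large. The other two are then uniformly small when $J$ is large. Thus $(\la f_n\psi\ra)$ is totally bounded in $L^1_{t,x}$. It converges weakly to $\la f\psi\ra$, and hence in norm. \qed

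\section{Approximating Scheme}\label{s:approx}

Choose a smooth $\chi_n:\R\to[0,1]$, compactly supported in $(0,\infty)$ and equal to $1$ on $[n^{-2},n^2]$. Define $\B_n^\pm(f)$, $\B_n(f)$ and $\D_n(f)$ by replacing $b$ with $\Theta_n(f)\,b$ in $\B^\pm(f,f)$, $\B(f,f)$ and $\D(f)$, where
\[
\Theta_n(f)=\chi_n(f)\chi_n(f_*)\chi_n(f')\chi_n(f_*').
\]
The integrand $q_n=\Theta_n(f)(f'f'_*-ff_*)$ is a smooth function of $(f,f_*,f',f'_*)$ with compact support in $(0,\infty)^4$. In view of \eqref{marg}, for all $f,g\in L^1_z$,
\begin{equation}\label{Bn}
|\B_n(f)|\le C_n|f|\quad\text{pointwise},\qquad\|\B_n(f)-\B_n(g)\|_1\le C_n\|f-g\|_1 .
\end{equation}
The factor $\Theta_n$ has the same symmetries as $\mu$. So, whenever $f\phi\in L^1_z$,
\begin{equation}\label{sym}
\la\B_n(f),\phi\ra=\frac14\int q_n\,(\phi+\phi_*-\phi'-\phi'_*)\dd\mu .
\end{equation}
This vanishes if $\phi$ is $v_i$, $|v|^2$, or a function of $x$ alone.

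As initial data we take $f_0^n=\max(f_0,n^{-1}e^{-|z|^2})$. By dominated convergence, $wf_0^n\to wf_0$ and $f_0^n\log f_0^n\to f_0\log f_0$ in $L^1_z$. To express the balance laws, set
\[
\Bal_t^\varphi(g)=\la g(t)-g(0),\varphi\ra-\int_0^t\la g,\A\varphi\ra\dd s,\qquad\varphi\in\{v_1,\dots,v_d,\tfrac12|v|^2\}.
\]
Here $\A v_i=c_i$ and $\A(\frac12|v|^2)=v\cdot c+\frac12|\sigma|^2$ grow at most linearly.

\begin{prop}\label{approx}
There is a continuous adapted $L^1_z$-valued process $f_n\ge0$ such that, for every good $\omega$, the function $F_n=f_n^\sharp$ satisfies
\begin{equation}\label{mildn}
F_n(t)=f_0^n+\int_0^t\B_n(f_n)^\sharp\dd s .
\end{equation}
For good $\omega$ its mass is constant, and for all $t$,
\begin{equation}\label{entn}
\int f_n(t)\log f_n(t)\dd z+\int_0^t\!\!\int\D_n(f_n)\dd x\dd s=\int f_0^n\log f_0^n\dd z .
\end{equation}
The variables $M_n=\sup_t\la f_n(t),w\ra$ satisfy $\sup_n\E M_n^p<\infty$ for all $1\le p<\infty$. Finally, $\E\,\Bal^\varphi_t(f_n)=0$.
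\end{prop}

\begin{proof}
Equation \eqref{mildn} is the ODE $\dot F=U_t\B_n(U_t^{-1}F)$ in $L^1_z$. Its right side is continuous in $t$ and globally Lipschitz in $F$. Picard iteration gives a solution on $[0,T]$, and the iterates are adapted. We use the version of $F_n$ given by the right side of \eqref{mildn}, which is absolutely continuous in $t$ for almost every $z$. By \eqref{Bn}, $|\partial_tF_n|\le C_n|F_n|$, and so
\begin{equation}\label{comp}
e^{-C_nT}f_0^n\le F_n(t)\le e^{C_nT}f_0^n .
\end{equation}
In particular $F_n>0$, and $(1+|\log F_n|)F_n$ is dominated by an integrable function of $z$. We may therefore integrate $\partial_tF_n$ and $\partial_t(F_n\log F_n)=(1+\log F_n)\partial_tF_n$ over $[0,t]\times\R^{2d}$. Identity \eqref{sym}, with $\phi=1$ and $\phi=\log f_n$, gives conservation of mass and \eqref{entn}.

By \eqref{comp}, \eqref{flowmom} and Minkowski's inequality, $\E M_n^p<\infty$. For the same reasons, Lemma \ref{ito} applies with $u=f_n$, $h=\B_n(f_n)$ and $\kappa=1$. The collision term vanishes for $\varphi=v_i$, $\frac12|v|^2$ and $w$. Hence $\Bal^\varphi(f_n)$ is a martingale starting at zero. For $\varphi=w$ we use $|\A w|+|\nabla_vw|\le Cw$ and BDG to get, for $p\ge2$,
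\[
\E\sup_{s\le t}\la f_n(s),w\ra^p\le C_p+C_p\int_0^t\E\la f_n(s),w\ra^p\dd s,
\]
with $C_p$ independent of $n$. Gr\"onwall's lemma finishes the proof.
\end{proof}

Combining \eqref{entn} with \eqref{neg} gives
\begin{equation}\label{bounds}
\sup_t\la f_n(t),|\log f_n(t)|\ra+\|\D_n(f_n)\|_{L^1_{t,x}}\le C(1+M_n).
\end{equation}

\section{Compactness and Analysis of the Collision Operator}\label{s:limit}

Throughout this section we fix a good $\omega$ and a subsequence along which $M_n(\omega)$ is bounded. Constants and further subsequences may depend on these choices. Our goal is the following pathwise statement.

\begin{prop}\label{path}
There are a further subsequence and a non-negative $f\in C([0,T];L^1_z)$ such that $f_n(t)\wto f(t)$ in $L^1_z$ for every $t$. For almost every $z$, the functions $\B^\pm(f,f)^\sharp(\cdot,z)$ are integrable on $[0,T]$. For every $t$,
\begin{equation}\label{mild}
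f^\sharp(t)=f_0+\int_0^t\B(f,f)^\sharp\dd s\qquad\text{almost everywhere}.
\end{equation}
Moreover, $f$ satisfies \eqref{mass} and \eqref{entropy}.
\end{prop}

\subsection{Consequences of velocity averaging}

By \eqref{bounds} and (W1), we may assume that $f_n\wto f$ in $L^1_{t,z}$. Let $\nu_n=\bar b*_vf_n$. This sequence converges weakly in $L^1_{t,z}$, and $\B_n^-(f_n)\le\nu_nf_n$. Therefore
\begin{equation}\label{lower}
\partial_tF_n\ge-\nu_n^\sharp F_n .
\end{equation}
In particular $\partial_t(F_n\wedge K)\ge-K\nu_n^\sharp$, which implies
\[
\|\partial_t(F_n\wedge K)\|_{L^1_{t,z}}\le\|F_n(T)\|_{L^1_z}+2K\|\nu_n\|_{L^1_{t,z}} .
\]
So Lemma \ref{avg} applies. Given a bounded Borel function $k(t,x,v,v_*)$, we use it for each fixed $v$ and then integrate over a bounded set of $v$. This gives
\begin{equation}\label{kernel}
\int k\,f_{n*}\dd v_*\to\int k\,f_*\dd v_*\qquad\text{locally in measure in }(t,z).
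\end{equation}
Taking $k=\bar b(v-v_*)$ and using (W2), we see that $\nu_n$ converges in the norm of $L^1_{t,z}$. Also $\la f_n\ra$ converges in $L^1_{t,x}$. After a last extraction, both sequences are dominated:
\[
\nu_n\le\bar\nu\in L^1_{t,z},\qquad\la f_n\ra\le\bar\rho\in L^1_{t,x}.
\]
Put $\Lambda(z)=\int_0^T\bar\nu^\sharp(t,z)\dd t$, so that $\Lambda\in L^1_z$. By \eqref{lower}, the function $F_n\exp\int_0^t\bar\nu^\sharp\dd s$ is nondecreasing in $t$. Hence, for almost every $z$ and all $t$,
\begin{equation}\label{key}
e^{-\Lambda(z)}f_0^n(z)\le F_n(t,z)\le e^{\Lambda(z)}F_n(T,z).
\end{equation}
The lower bound will remove the truncation. The upper bound will give compactness.

\begin{lem}\label{prod}
Weakly in $L^1(\mathrm{d}t\dd\mu)$,
\[
\frac{\Theta_n(f_n)\,f_nf_{n*}}{1+\bar\rho}\wto\frac{ff_*}{1+\bar\rho},\qquad
\frac{\Theta_n(f_n)\,f_n'f_{n*}'}{1+\bar\rho}\wto\frac{f'f'_*}{1+\bar\rho}.
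\]
In particular, $\B_n^\pm(f_n)/(1+\bar\rho)\wto\B^\pm(f,f)/(1+\bar\rho)$ in $L^1_{t,z}$.
\end{lem}

\begin{proof}
Let $\Psi(t,x,v,v_*,\theta)$ be bounded and Borel, and let $k=\int\Psi b\dd\theta$. Then
\[
\iint\frac{f_nf_{n*}}{1+\bar\rho}\,\Psi\dd\mu\dd t=\iint f_n\,\frac{\int kf_{n*}\dd v_*}{1+\bar\rho}\dd z\dd t .
\]
The quotient on the right is uniformly bounded, and it converges locally in measure by \eqref{kernel}. So (W2) gives the first limit without the factor $\Theta_n(f_n)$.

By \eqref{key}, $F_n(t,z)\ge n^{-1}e^{-|z|^2-\Lambda(z)}\ge n^{-2}$ for all large $n$, almost everywhere. The sets $\{F_n>n^2\}$ have measure $O(n^{-2})$, which is summable. Hence $\chi_n(F_n)\to1$ almost everywhere, and the same holds for $\chi_n(f_n)$. By \eqref{marg}, $\Theta_n(f_n)\to1$ almost everywhere for $\mathrm{d}t\dd\mu$. Another use of (W2) gives the first limit. The second follows from it by the change of variables $(v,v_*)\mapsto(v',v'_*)$.
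\end{proof}

\subsection{Weak compactness along characteristics}

Let $W_R=\{z:\Lambda(z)\le R\}$. Its complement has measure at most $C/R$.

\begin{lem}\label{coll}
For every $R$, we have $\B_n^\pm(f_n)^\sharp\wto\B^\pm(f,f)^\sharp$ in $L^1([0,T]\times W_R)$.
\end{lem}

\begin{proof}
On $[0,T]\times W_R$, the upper bound in \eqref{key} gives, for $K>1$,
\[
\B_n^-(f_n)^\sharp\le e^R\bar\nu^\sharp F_n(T)\le Ke^R\bar\nu^\sharp+e^R\bar\nu^\sharp F_n(T)\1_{\{F_n(T)>K\}} .
\]
The first term on the right is a fixed integrable function. Integrating in $t$ first and using \eqref{bounds}, we find that the second has norm at most $CRe^R/\log K$. So the loss terms are uniformly integrable on $[0,T]\times W_R$. By \eqref{ark},
\[
\big\|\big(\B_n^+(f_n)-K\B_n^-(f_n)\big)^+\big\|_{L^1_{t,z}}\le\frac{4\|\D_n(f_n)\|_1}{\log K}\le\frac C{\log K},
\]
so the gain terms are uniformly integrable there too.

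Let $Q^\pm$ be any weak cluster point of $\B_n^\pm(f_n)^\sharp$ in $L^1([0,T]\times W_R)$. Multiply by the bounded, almost everywhere positive function $(1+\bar\rho^\sharp)^{-1}$ and compare with Lemma \ref{prod}. This shows that $Q^\pm=\B^\pm(f,f)^\sharp$.
\end{proof}

\subsection{Proof of Proposition \ref{path}}

By Lemma \ref{coll}, the right side of \eqref{mild} is well defined for almost every $z$. Call it $F(t,z)$. It belongs to $C([0,T];L^1(W_R))$. Passing to the limit in \eqref{mildn}, we get $F_n(t)\wto F(t)$ in $L^1(W_R)$ for every $t$. The discarded characteristics carry little mass. Indeed, splitting at the level $\sqrt R$, for $R>1$,
\[
\sup_{n,t}\int_{W_R^c}F_n(t)\dd z\le\frac C{\sqrt R}+\frac C{\log R}.
\]
The same bound holds for $F(t)\ge0$, as one sees by integrating over $W_{R'}\setminus W_R$ and letting $R'\to\infty$. Hence $F\in C([0,T];L^1_z)$, and $F_n(t)\wto F(t)$ in $L^1_z$ for every $t$. It follows that $f_n(t)\wto U_t^{-1}F(t)$. So $U_t^{-1}F(t)$ is a continuous version of $f$, and it satisfies \eqref{mild}.

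For $\zeta\in C_c^1((0,T)\times\R^d)$, integrate $\partial_t[F_n\,\zeta(t,X_t)]$ over $[0,T]\times\R^{2d}$. By \eqref{sym}, the result is
\[
\int_0^T\la f_n,\partial_t\zeta+v\cdot\nabla_x\zeta\ra\dd t=0 .
\]
By (W4) this passes to the limit, which proves \eqref{mass}.

Finally, apply (W3) to the pair of sequences in Lemma \ref{prod}, with the integrand $\frac14\1_{[0,t]}(1+\bar\rho)\,j$. Since $j$ is homogeneous of degree one, this gives
\[
\int_0^t\!\!\int\D(f)\dd x\dd s\le\liminf_n\int_0^t\!\!\int\D_n(f_n)\dd x\dd s .
\]
Together with (W4), this turns \eqref{entn} into \eqref{entropy}. \qed

\section{Proof of Main Result}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: choice of the limit.} Let $(\phi_i)$ be dense in the unit ball of $C_0(\R^{2d})$. Let $Y_n\in\mathcal K=[-\infty,\infty]^\N$ list the countably many random variables
\[
M_n,\qquad\la f_n(r),\phi_i\ra,\qquad\Bal_r^\varphi(f_n),
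\]
where $r\in[0,T]$ is rational, $i\in\N$, and $\varphi\in\{v_1,\dots,v_d,\frac12|v|^2\}$. The space $\mathcal K$ is compact and metrizable. By Lemma \ref{cluster}, along a subsequence the law of $(\omega,Y_n(\omega))$ converges to a probability $\bar\P$ on $\Omega\times\mathcal K$ with first marginal $\P$. Moreover, for $\bar\P$-almost every $(\omega,y)$, the point $y$ is a cluster point of $(Y_n(\omega))$. We complete $\bar\P$ and write $\bar\E$ for its expectation.

Each coordinate of $Y_n$ is bounded by $CM_n$. So each coordinate of $y$ has finite moments of all orders, and its mean is the limit of the corresponding means. Denote these coordinates by $\bar M$, $y_{r,i}$ and $\bar\Bal_r^\varphi$. In particular, $\bar\E\,\bar\Bal^\varphi_r=0$.

For almost every $(\omega,y)$, the path $\omega$ is good and $\bar M<\infty$. Choose a subsequence along which $Y_n(\omega)\to y$, and apply Proposition \ref{path}. We obtain $f\in C([0,T];L^1_z)$ satisfying \eqref{mild}, \eqref{mass} and \eqref{entropy}. By (W4), for rational $r$,
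\begin{equation}\label{ident}
\la f(r),\phi_i\ra=y_{r,i},\qquad\sup_t\la f(t),w\ra\le\bar M,\qquad\Bal^\varphi_r(f)\le\bar\Bal_r^\varphi,
\end{equation}
and the last relation is an equality when $\varphi$ is a component of $v$. The first relation determines $f$, whatever subsequences were chosen. It also shows that $f$ is measurable, since $\|f(r)-g\|_1=\sup_i(y_{r,i}-\la g,\phi_i\ra)$ for every $g\in L^1_z$. On the exceptional null set we put $f(t)=f_0$.

\smallskip
\emph{Step 2: the stochastic basis.} Fix $s\in[0,T]$. Since $f_n$ is adapted, the increments $(\beta_k(t)-\beta_k(s))_{k\in\N,\,t\ge s}$ are independent of the collection
\[
(\beta_k|_{[0,s]})_{k\in\N},\qquad(\la f_n(r),\phi_i\ra)_{r\le s,\,i\in\N}.
\]
Independence is preserved under convergence in law. By \eqref{ident} and the continuity of $f$, under $\bar\P$ these increments are independent of $(\beta,f)|_{[0,s]}$. So the $\beta_k$ are independent Brownian motions for the usual augmentation of the filtration generated by $\beta$ and $f$. The process $f$ is adapted to this filtration, and $\Phi$ still solves \eqref{sde}.

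\smallskip
\emph{Step 3: bounds and balance laws.} From \eqref{entropy}, \eqref{neg} and \eqref{ident},
\[
\sup_t\la f(t),w+|\log f(t)|\ra+\|\D(f)\|_{L^1_{t,x}}\le C(1+\bar M).
\]
This gives property 2 of Definition \ref{def}. Taking expectations in the last relation of \eqref{ident} gives \eqref{momentum} and \eqref{energy} at rational times. By (W4), the function $t\mapsto\Bal_t^\varphi(f)$ is continuous when $\varphi$ is a component of $v$, and lower semicontinuous when $\varphi=\frac12|v|^2$. It is bounded by $C\bar M$. Dominated convergence and Fatou's lemma therefore extend the two relations to all $t$.

\smallskip
\emph{Step 4: the renormalized equation.} Let $\Gamma$ and $\varphi$ be as in Definition \ref{def}. The functions $\A\varphi$ and $\sigma_k\cdot\nabla_v\varphi$ have integral zero, so we may assume $\Gamma(0)=0$. Since $\Gamma$ is Lipschitz, $u=\Gamma(f)$ is a continuous adapted $L^1_z$-valued process. Let $h=\Gamma'(f)\B(f,f)$, which is a progressive field. By \eqref{ark} with $K=2$,
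\[
\|h\|_{L^1_{t,z}}\le C\Big\|\frac{\B^+(f,f)+\B^-(f,f)}{1+f}\Big\|_{L^1_{t,z}}\le C\big(\|\bar b*_vf\|_{L^1_{t,z}}+\|\D(f)\|_{L^1_{t,x}}\big)\le C(1+\bar M).
\]
For almost every $z$, the right side of \eqref{mild} is absolutely continuous in $t$. The ordinary chain rule gives
\[
u^\sharp(t)=\Gamma(f_0)+\int_0^th^\sharp\dd s .
\]
Lemma \ref{ito}, with $\kappa=0$, now yields \eqref{weak}.
\end{proof}

\appendix
\section{Random Cluster Points}

The following is a special case of the support theorem for Young measures \cite{Balder}.

\begin{lem}\label{cluster}
Let $\P$ be a Borel probability on a Polish space $\Omega$. Let $Y_n$ be $\P$-measurable maps from $\Omega$ to a compact metric space $\mathcal K$. Along a subsequence, the law of $(\omega,Y_n(\omega))$ converges weakly to a probability $\bar\P$ on $\Omega\times\mathcal K$ with first marginal $\P$. For $\bar\P$-almost every $(\omega,y)$, the point $y$ is a cluster point of $(Y_n(\omega))$.
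\end{lem}

\begin{proof}
The first marginal is fixed and $\mathcal K$ is compact, so Prokhorov's theorem gives the subsequence. For $\xi\in C_b(\Omega)$ and $g\in C(\mathcal K)$ we have $\E[\xi\,g(Y_n)]\to\bar\E[\xi\,g(y)]$. By density, this extends to all $\xi\in L^1(\P)$.

Let $O$ belong to a countable base of open sets of $\mathcal K$, and let $S=\{\omega:Y_n(\omega)\notin O\text{ for all }n\ge n_0\}$. Take $\xi=\1_S$, and take a continuous $g\ge0$ which is positive exactly on $O$. Then $\E[\xi\,g(Y_n)]=0$ for $n\ge n_0$, and so $\bar\P(S\times O)=0$. If $y$ is not a cluster point of $(Y_n(\omega))$, then $(\omega,y)$ lies in one of these countably many null sets.
\end{proof}

\end{document}
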